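\documentclass[a4paper,UKenglish,cleveref,numberwithinsect]{lipics-v2021}
\usepackage{amsmath,amssymb}
\nolinenumbers
\hideLIPIcs

\newcommand{\eps}{\varepsilon}
\newcommand{\pr}[1]{\lVert #1\rVert}
\newcommand{\po}{\preccurlyeq_{\mathsf{P}}}
\newcommand{\bo}{\preccurlyeq_{\mathsf{B}}}
\newcommand{\co}{\preccurlyeq_{\mathsf{C}}}
\newcommand{\pd}{\mathord{\downarrow_{\mathsf{P}}}}
\newcommand{\bd}{\mathord{\downarrow_{\mathsf{B}}}}
\newcommand{\cd}{\mathord{\downarrow}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\low}{\operatorname{low}}
\newcommand{\rev}{^{\mathrm{rev}}}

\title{Priority Downward Closures by Shortening Stacks}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Formal languages and automata theory}
\keywords{downward closure, priority order, context-free language, one-counter automaton}

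\begin{document}
\maketitle

\begin{abstract}
The priority downward closure of a language describes what a receiver can observe when messages may be superseded by later messages of at least the same priority. Anand and Zetzsche showed that for this closure, and for the related block downward closure, one can construct a doubly exponential finite automaton from a context-free grammar, and a polynomial one from a one-counter automaton.

We give short, self-contained proofs of both results. For a grammar, the automaton is the usual top-down parser with a bounded stack, together with one rule for deleting and reinserting loops of the stack. For a one-counter automaton, it counts modulo the effect of a single cycle. We also show that the doubly exponential bound is optimal, which answers a question of Anand and Zetzsche.
\end{abstract}

\section{Introduction}\label{sec:intro}

The set of all scattered subwords of the members of a language is always regular~\cite{Haines}. This set, the \emph{subword downward closure}, is a standard finite-state abstraction of a system whose messages can get lost. Automata for it can be computed for context-free languages~\cite{vanLeeuwen,Courcelle}, where the optimal size is exponential~\cite{BLS}, and in polynomial time for one-counter languages~\cite{Atig}.

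\subparagraph{Priorities}
In the priority channel systems of Haase, Schmitz and Schnoebelen~\cite{HSS}, a message disappears only when a later message of at least the same priority supersedes it. The matching abstraction is the \emph{priority downward closure}. Anand and Zetzsche~\cite{AZ} gave the first algorithms for it, by way of an auxiliary \emph{block order}. They obtain automata of doubly exponential size for context-free languages and of polynomial size for one-counter languages. Later, Anand, Schmitz, Sch\"utze and Zetzsche~\cite{ASSZ} proved computability for a much wider class of systems, by an argument based on well-quasi-orders. To our knowledge, \cite{AZ} is still the only source of the two size bounds.

The context-free case is the harder one. The proof in~\cite{AZ} first makes the alphabet flat and reduces the priority order to the block order. It then builds three auxiliary grammars for each non-terminal and each pair of priorities, and treats these recursively. Finally, it assembles the results into a grammar with Kleene stars and shows that acyclic derivations of that grammar suffice.

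\subparagraph{Contribution}
We reprove both results, for both orders (\cref{thm:oca,thm:cfl}). For context-free languages, the automaton is defined in one step from the given grammar, and a single invariant shows that it is correct. There are no auxiliary grammars and no recursive calls, and the grammar needs no normal form. A grammar of size $m$ yields $2^{2^{O(m)}}$ states, and singly exponentially many if the number of priorities is fixed. It was left open in~\cite{AZ} whether a singly exponential construction exists in general. We show that it does not: $2^{2^{\Omega(m)}}$ states can be necessary (\cref{thm:lower}).

\subparagraph{Key technical ingredients}
The constructions use just one property of the two orders: a factor $uxu$ may be \emph{contracted} to $u$ if $x$ has no higher priority than $u$.

For grammars, the main idea is to interpret a stack symbol of the parser by a \emph{residual}. This is the set of all words that could take the place of the rest of its production without leaving the closure under contractions. Under this interpretation, suitable loops of the stack are absorbed by their first symbol (\cref{lem:loop}). As a consequence, one of two adjacent loops is always redundant, and every long stack has two adjacent loops.

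Several ingredients have earlier sources. Contraction extends the observation in~\cite{AZ} that repeating a factor increases a word in the block order, and that paper also hides unwanted material between two copies of a pump. Rewriting rules $a\to aya$ were studied in~\cite{BEH}, and the simple block order of~\cite{ASSZ} is a close relative of our contraction order. Pereira and Wright~\cite{PW} overapproximate grammars by collapsing loops in a parser's stack. For subword closures, bounded stacks appear in~\cite{MTZ} and stack summaries in~\cite{MMZ}. Our one-counter construction adapts the modular approximation of Czerwi\'nski and Lasota~\cite{CL}, and it pumps a rising and a falling cycle as in~\cite{Atig,AZ,CL}. Taking the effect of the rising cycle as the modulus keeps it polynomial. None of the results of these papers is needed in our proofs.

\subparagraph{Outline of the paper}
\Cref{sec:prelim} recalls the two orders. \Cref{sec:contraction,sec:regular} reduce both closures to an approximation problem for contractions. We solve that problem for one-counter automata in \cref{sec:oca} and for grammars in \cref{sec:cfl}. The lower bound is in \cref{sec:lower}.

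\section{Preliminaries}\label{sec:prelim}

Write $[i,j]=\{i,\ldots,j\}$. Each letter of the finite alphabet $\Sigma$ has a \emph{priority} in $[0,d]$, and several letters may share one. The sets $\Sigma_{=p}$ and $\Sigma_{\le p}$ consist of the letters of priority $p$ and at most $p$, respectively. The priority $\pr{w}$ of a word is the highest priority of its letters, with $\pr{\eps}=-1$. Our non-deterministic finite automata (NFAs) may have $\eps$-edges and several initial states.

\subparagraph{Priority order}
We have $u\po v$ if $u=\eps$, or if $u=a_1\cdots a_k$ and $v=v_1a_1\cdots v_ka_k$ with $a_i\in\Sigma$ and $\pr{v_i}\le\pr{a_i}$ for all $i$.

\subparagraph{Block order}
Let $p=\pr{uv}$. If $p\le 0$, then $u\bo v$ means that $u$ is a scattered subword of $v$. If $p\ge1$, cut both words at their letters of priority $p$:
\[ u=u_0a_1u_1\cdots a_ku_k,\qquad v=v_0b_1v_1\cdots b_\ell v_\ell . \]
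The words $u_i,v_j\in\Sigma_{\le p-1}^*$ are the \emph{blocks}. Then $u\bo v$ means that there is a strictly increasing map $\phi\colon[0,k]\to[0,\ell]$ with $\phi(0)=0$ and $\phi(k)=\ell$ such that $u_i\bo v_{\phi(i)}$ for $i\in[0,k]$, and $a_i$ occurs among $b_{\phi(i-1)+1},\ldots,b_{\phi(i)}$ for $i\in[1,k]$. (See \cref{rem:base} on the base case.)

\subparagraph{Downward closure}
For $L\subseteq\Sigma^*$, the priority and block downward closures are
\[ L\pd=\{u\mid \exists v\in L\colon u\po v\},\qquad L\bd=\{u\mid \exists v\in L\colon u\bo v\}. \]

\section{The Contraction Order}\label{sec:contraction}

A \emph{contraction} replaces a factor $uxu$ of a word by $u$, where $\pr{x}\le\pr{u}$. We write $v\co w$ if $v$ results from $w$ by zero or more contractions, and we set $L\cd=\{v\mid\exists w\in L\colon v\co w\}$. By definition, $\co$ is transitive and compatible with concatenation. Thus
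\[ (L\cd)\cd=L\cd \qquad\text{and}\qquad (K\cd)(L\cd)\subseteq(KL)\cd, \]
which we use without further mention. Taking $x=\eps$ shows that $u\co u^r$ for all $r\ge1$.

To compare $\co$ with the other two orders, we describe the words above a given word. For a letter $a$ of priority $p$, let $P_a=\Sigma_{\le p}^*a$. Let $B_a$ be the set of words in $\Sigma_{\le p}^*$ that contain $a$ and whose first and last letters have priority $p$. Finally, let $Z=\Sigma_{=0}^*$.

\begin{lemma}\label{lem:shape}
Let $u=c_1\cdots c_n$ with $c_i\in\Sigma$. Then $u\po v$ iff $n=0$ or $v\in P_{c_1}\cdots P_{c_n}$. Moreover, $u\bo v$ iff $v$ belongs to $B(u):=ZB_{c_1}Z\cdots B_{c_n}Z$.
\end{lemma}
\begin{proof}
The first claim restates the definition. We prove the second by induction on $p=\pr{uv}$. If $p\le0$, both sides say that $u$ is a subword of $v$. If $p\ge1$, cut $u$ and $v$ as in the definition of $\bo$. Then
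\[ B(u)=B(u_0)\,B_{a_1}\,B(u_1)\cdots B_{a_k}\,B(u_k). \]
Words in $B(u_i)$ have no letter of priority $p$, whereas words in $B_{a_i}$ begin and end with one. So in a factorization of $v$ along this product, the factors from the sets $B(u_i)$ are entire blocks $v_{\phi(i)}$, with $\phi$ strictly increasing, $\phi(0)=0$ and $\phi(k)=\ell$. For such a $\phi$, the factor between $v_{\phi(i-1)}$ and $v_{\phi(i)}$ lies in $B_{a_i}$ iff it contains $a_i$. By induction, $v_{\phi(i)}\in B(u_i)$ iff $u_i\bo v_{\phi(i)}$. These are the conditions defining $u\bo v$.
\end{proof}

\begin{lemma}\label{lem:sandwich}
If $L\subseteq K\subseteq L\cd$, then $K\pd=L\pd$ and $K\bd=L\bd$.
\end{lemma}
\begin{proof}
It suffices to show that the $\po$-larger and the $\bo$-larger words of any fixed word form sets that are closed under undoing a contraction. Consider replacing $u$ by $uxu$, where $\pr{x}\le\pr{u}$ and $u\ne\eps$. Write $u=u'cu''$ with a letter $c$ of priority $\pr{u}$. Then $uxu=u'\,c(u''xu')c\,u''$, so we have replaced a single letter $c$ by a word $cyc$ with $\pr{y}\le\pr{c}$. Each of $P_a$, $B_a$, $Z$ and $\Sigma^*$ is closed under such replacements, and hence so are their products. Now apply \cref{lem:shape}.
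\end{proof}

\section{Regular Languages}\label{sec:regular}

We say that an NFA $\cB$ \emph{approximates} $L$ if $L\subseteq L(\cB)\subseteq L\cd$. Finding such an NFA is all that remains to be done:

\begin{proposition}\label{prop:regular}
Given an NFA $\cB$ that approximates $L$, one can compute in polynomial time NFAs for $L\pd$ and $L\bd$, each with at most one more state than $\cB$.
\end{proposition}
\begin{proof}
By \cref{lem:sandwich}, we may assume $L=L(\cB)$. We keep the states of $\cB$, including the initial and final ones, and replace its edges. For $L\pd$, draw an $a$-edge from $q$ to $q'$ if $\cB$ can read some word of $P_a$ from $q$ to $q'$. If $L\neq\emptyset$, also add an isolated state that accepts $\eps$. For $L\bd$, draw an $a$-edge if $\cB$ can read some word of $B_a$ from $q$ to $q'$, and an $\eps$-edge if it can read some word of $Z$. Both automata are correct by \cref{lem:shape}. Since $P_a$, $B_a$ and $Z$ have NFAs with a constant number of states, each edge is found by a reachability test in a product automaton.
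\end{proof}

\begin{remark}\label{rem:base}
In~\cite{AZ}, the base case of the block order is worded for $u,v\in\Sigma_{=p}^*$ with arbitrary $p$. Naming letters by their priorities, this gives $\eps\bo 1\bo 01$ but not $\eps\bo 01$. As the relation is meant to be a quasi-order, we have read the base case with $p=0$.

Our upper bounds also hold for the literal wording, which additionally lets an empty block match a word whose letters all have the same priority. In \cref{lem:shape}, the factor $Z$ between $B_{c_i}$ and $B_{c_{i+1}}$ then also admits $\Sigma_{=q}^*$ for each $q<\min\{\pr{c_i},\pr{c_{i+1}}\}$, where a missing letter at either end counts as $d+1$. This relation has a transducer of polynomial size, so the resulting closure $L'$ again has a grammar, or a one-counter automaton, of polynomial size. The description also shows $L'=L'\cd$. Hence the approximations constructed below, applied to $L'$, accept exactly $L'$.
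\end{remark}

\section{One-counter Languages}\label{sec:oca}

\begin{theorem}\label{thm:oca}
From a one-counter automaton $\cA$, one can compute NFAs for $L(\cA)\pd$ and $L(\cA)\bd$ in polynomial time.
\end{theorem}

\subparagraph{One-counter automata}
A \emph{one-counter automaton} has a finite set $Q$ of states and a counter ranging over $\mathbb{N}$. Each transition reads a letter or $\eps$, and either adds $-1$, $0$ or $1$ to the counter or tests it for zero. After adding a state that empties the counter, we may assume that the accepting runs are the runs from $(q_0,0)$ to $(q_f,0)$, for fixed $q_0,q_f\in Q$. Let $n=|Q|$. A run is \emph{low} if its counter values lie in $[0,n]$. A \emph{walk} is a path of transitions without zero tests, regardless of counter values. Its \emph{effect} is the sum of its counter updates.

\subparagraph{Bridges}
Let $i,j\in[0,n]$. A \emph{bridge} from $(p,i)$ to $(q,j)$ is a walk $\pi_1\pi_2\pi_3$ such that, for some $k,\ell\in[1,n]$,
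\begin{itemize}
\item $\pi_1$ is a low run from $(p,i)$ to $(p,i+k)$,
\item $\pi_2$ is a walk from $p$ to $q$ whose effect $e$ satisfies $i+e\equiv j+\ell\pmod k$, and
\item $\pi_3$ is a low run from $(q,j+\ell)$ to $(q,j)$.
\end{itemize}
For fixed $p,i,q,j,k,\ell$, the words read by bridges are accepted by an NFA with $O(n^2)$ states, which stores the counter during $\pi_1$ and $\pi_3$ and counts modulo $k$ during $\pi_2$.

To define $\cB$, take the states $Q\times[0,n]$ and all steps of $\cA$ between them, with $(q_0,0)$ initial and $(q_f,0)$ final. For each choice of $p,i,q,j,k,\ell$, insert the above NFA between $(p,i)$ and $(q,j)$. This takes polynomial time, so \cref{thm:oca} follows from \cref{prop:regular} and the next lemma.

\begin{lemma}
$\cB$ approximates $L(\cA)$.
\end{lemma}
\begin{proof}
Cut an accepting run of $\cA$ at every configuration with counter value zero. The low pieces are runs of $\cB$. Any other piece has no zero test and exceeds $n$. Among its first visits to the values $0,\ldots,n$, two have the same state, and the run is low up to these visits. Among its last visits to the values $n,\ldots,0$, two have the same state, and the run is low from these visits on. So the piece consists of a low run, a bridge, and a low run. Hence $L(\cA)\subseteq L(\cB)$.

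Conversely, consider a bridge whose three parts read $x$, $y$ and $z$. Put
\[ r=\frac{j+\ell-i-e}{k}+N\ell \qquad\text{and}\qquad s=1+Nk, \]
where the integer $N\ge0$ is so large that $r\ge1$ and $i+rk$ is at least the length of $\pi_2$. Then $i+rk+e=j+s\ell$, and $\pi_1^r\pi_2\pi_3^s$ is a run of $\cA$ from $(p,i)$ to $(q,j)$. It reads $x^ryz^s$, and $xyz\co x^ryz^s$. Replacing all bridges of an accepting run of $\cB$ in this way shows $L(\cB)\subseteq L(\cA)\cd$.
\end{proof}

\section{Context-free Languages}\label{sec:cfl}

The \emph{size} of a context-free grammar is the sum of $|\omega|+1$ over all its productions $X\to\omega$.

\begin{theorem}\label{thm:cfl}
From a context-free grammar $\cG$ of size $m$, one can construct NFAs for $L(\cG)\pd$ and $L(\cG)\bd$ with at most $(m+1)^{H+1}$ states, where $H\le\min\{3^m,(2m+1)^{d+2}\}$. The construction takes doubly exponential time.
\end{theorem}

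By \cref{prop:regular}, it is enough to approximate $L(\cG)$.

\subparagraph{Grammars}
Let $S$ be the start symbol. For a string $\alpha$ of terminals and non-terminals, $L(\alpha)$ is the set of terminal words derivable from $\alpha$. We discard all non-terminals $X$ with $L(X)=\emptyset$; if $S$ is among them, there is nothing to prove. Let
\[ \low(\alpha)=\min\{\pr{w}\mid w\in L(\alpha)\}. \]
This number can be computed in polynomial time, by testing emptiness after deleting the productions that contain letters above a given priority. Note that $\low(\alpha\beta)=\max\{\low(\alpha),\low(\beta)\}$.

\subparagraph{The parser}
We use the textbook top-down parser. An \emph{item} $[X\to\alpha\bullet\beta]$ is a production $X\to\alpha\beta$ with a marked position, so there are at most $m$ items. A \emph{configuration} is a sequence of items $t_0t_1\cdots t_k$ in which, for each $i\ge1$, the symbol just before the dot of $t_i$ is the left-hand side of $t_{i-1}$. We call $t_1\cdots t_k$ its \emph{stack} and $k$ its \emph{height}. The \emph{moves} between configurations are
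\begin{align*}
[X\to\alpha\bullet a\beta]\,\gamma &\xrightarrow{\;a\;} [X\to\alpha a\bullet\beta]\,\gamma, &&\text{(read)}\\
[X\to\alpha\bullet Y\beta]\,\gamma &\xrightarrow{\;\eps\;} [Y\to\bullet\omega]\,[X\to\alpha Y\bullet\beta]\,\gamma, &&\text{(call)}\\
[Y\to\omega\bullet]\,\gamma &\xrightarrow{\;\eps\;} \gamma. &&\text{(return)}
\end{align*}
The configurations $[S\to\bullet\omega]$ are initial and the configurations $[S\to\omega\bullet]$ are final.

\subparagraph{Shortening stacks}
Every item $t=[X\to\alpha\bullet\beta]$ has a \emph{right priority} $\rho(t)=\low(\beta)$. An item on a stack has the form $t=[X\to\alpha Y\bullet\beta]$, and it also has a \emph{left priority} $\lambda(t)=\low(\alpha)$. We extend $\lambda$ and $\rho$ to sequences by taking the maximum, which is $-1$ for the empty sequence.

A \emph{loop} is a factor $t\mu t$ of a stack, where $t$ is an item and $\lambda(\mu)\le\lambda(t)$. Suppose a stack contains a factor $t\mu t\nu t$ in which both $t\mu t$ and $t\nu t$ are loops. To \emph{shorten} it is to replace
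\[ t\mu t\nu t \quad\text{by}\quad \begin{cases} t\mu t &\text{if }\rho(\nu)\le\rho(\mu),\\ t\nu t&\text{otherwise.}\end{cases} \]
This turns configurations into configurations. For $p\in[-1,d]$, let $m_p$ be the number of items of left priority $p$, and put $H=\prod_{p=-1}^d(2m_p+1)$. Since $2m_p+1\le3^{m_p}$ and $\sum_p m_p\le m$, this $H$ obeys the bound in \cref{thm:cfl}.

\begin{lemma}\label{lem:long}
Every stack of height $H$ can be shortened.
\end{lemma}
\begin{proof}
Let $H_p=\prod_{q=-1}^p(2m_q+1)$, so that $H_{-2}=1$. Take a stack that cannot be shortened. We show by induction on $p$ that $|\gamma|+1\le H_p$ for each factor $\gamma$ all of whose items have left priority at most $p$. For $p=-2$, the factor is empty. For $p\ge-1$, no item of left priority $p$ occurs three times in $\gamma$, as this would give two adjacent loops. Removing these items therefore cuts $\gamma$ into at most $2m_p+1$ factors, to which the induction hypothesis applies. So $|\gamma|+1\le(2m_p+1)H_{p-1}=H_p$.
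\end{proof}

\subparagraph{The automaton}
The states of the NFA $\cB$ are the configurations of height at most $H$, with initial and final states as above. Its edges are the moves between them, together with $\eps$-edges \emph{in both directions} between $c$ and $c'$ whenever $c'$ arises by shortening the stack of $c$.

\begin{lemma}\label{lem:complete}
$L(\cG)\subseteq L(\cB)$.
\end{lemma}
\begin{proof}
We show that if $[X\to\alpha\bullet\beta]\,\gamma$ is a state and $w\in L(\beta)$, then $\cB$ can read $w$ from this state to $[X\to\alpha\beta\bullet]\,\gamma$. The proof is by induction on the total size of the derivation trees that derive $w$ from $\beta$. The case $\beta=\eps$ is trivial.

We may assume $|\gamma|<H$: otherwise, $\cB$ first shortens $\gamma$ using \cref{lem:long}, and it undoes the shortening at the very end. If $\beta=a\beta'$, then $\cB$ reads $a$, and induction applies to $\beta'$. If $\beta=Y\beta'$, then $w=w_1w_2$, where $w_1$ is derived via a production $Y\to\omega$ and $w_2$ is derived from $\beta'$. As $|\gamma|<H$, the automaton can call $Y\to\omega$. It then reads $w_1$ by induction, returns, and reads $w_2$ by induction.
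\end{proof}

\subparagraph{Residuals}
It remains to show $L(\cB)\subseteq L(\cG)\cd$. The \emph{residual} of an item $t=[X\to\alpha\bullet\beta]$ is
\[ R(t)=\{v\in\Sigma^*\mid \pr{v}\ge\rho(t)\text{ and }L(\alpha)\,v\subseteq L(X)\cd\}. \]
For a sequence of items, let $R(t_1\cdots t_k)=R(t_1)\cdots R(t_k)$, which is $\{\eps\}$ if $k=0$. These sets occur only in the proof and are never computed. Since $L(\beta)\subseteq R(t)$, every sequence $\gamma$ satisfies
\begin{equation}\label{eq:min}
\min\{\pr{v}\mid v\in R(\gamma)\}=\rho(\gamma).
\end{equation}

\begin{example}
Take the productions $X\to aXb$ and $X\to\eps$, and let $t=[X\to aX\bullet b]$. The parser completes $t$ by reading exactly one $b$. But $R(t)$ contains all of $b^+$, because for $j\ge1$, the word $a^{n+j}b^{n+j}$ contracts to $a\,(a^nb^n)\,b^j$. Thus a single $t$ already accounts for the output of any number of copies of $t$.
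\end{example}

The same happens for every loop, and this is the heart of the proof.

\begin{lemma}\label{lem:loop}
If $t\mu t$ is a loop, then $R(t\mu t)\subseteq R(t)$.
\end{lemma}
\begin{proof}
Let $t=[X\to\alpha Y\bullet\beta]$ and $v\in R(t\mu t)$. By~\eqref{eq:min}, we have $\pr{v}\ge\rho(t)$. So we must show $u\,L(Y)\,v\subseteq L(X)\cd$ for each $u\in L(\alpha)$.

For any item $s=[X'\to\alpha'Y'\bullet\beta']$ and any $u'\in L(\alpha')$, the definition of $R(s)$ gives
\[ u'\,\bigl(L(Y')\cd\bigr)\,R(s)\subseteq L(X')\cd . \]
Along a stack, the non-terminal $X'$ of each item is the non-terminal $Y'$ of the next one. We can therefore apply this inclusion to the items of $t\mu t$ in turn, from left to right. For both copies of $t$, choose $u'=u$. For each item $s$ of $\mu$, choose $u'$ of priority $\lambda(s)$. The result is
\[ uxu\,L(Y)\,R(t\mu t)\subseteq L(X)\cd \]
for a word $x$ with $\pr{x}=\lambda(\mu)\le\lambda(t)\le\pr{u}$. Now contract $uxu$ to $u$.
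\end{proof}

\begin{lemma}\label{lem:edge}
Every edge $c\xrightarrow{a}c'$ of $\cB$, where $a\in\Sigma\cup\{\eps\}$, satisfies $a\,R(c')\subseteq R(c)\cd$.
\end{lemma}
\begin{proof}
Since $R$ is a product, we only need to consider the items that change. For the three kinds of moves, we need
\begin{align*}
a\,R([X\to\alpha a\bullet\beta])&\subseteq R([X\to\alpha\bullet a\beta]),\\
R([Y\to\bullet\omega])\,R([X\to\alpha Y\bullet\beta])&\subseteq R([X\to\alpha\bullet Y\beta]),\\
\eps&\in R([Y\to\omega\bullet]).
\end{align*}
The first and the third are immediate from the definition. The second holds because every word in $R([Y\to\bullet\omega])$ lies in $L(Y)\cd$ and has priority at least $\low(\omega)\ge\low(Y)$.

Next, suppose that $t\mu t\nu t$ is shortened to $t\mu t$, so that $\rho(\nu)\le\rho(\mu)$. \Cref{lem:loop}, applied to $t\nu t$, gives $R(t\mu t\nu t)\subseteq R(t\mu t)$. For the other direction, let $v\in R(t\mu t)$. By~\eqref{eq:min}, there is an $x\in R(\nu)$ with $\pr{x}=\rho(\nu)\le\rho(\mu)\le\pr{v}$. By \cref{lem:loop}, the word $v$ also lies in $R(t)$. Hence
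\[ v\co vxv\in R(t\mu t)\,R(\nu)\,R(t)=R(t\mu t\nu t). \]
The case where $t\nu t$ is kept is symmetric: for $v\in R(t\nu t)$, choose $x\in R(\mu)$ of priority $\rho(\mu)$, and use $vxv\in R(t)\,R(\mu)\,R(t\nu t)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:cfl}]
Suppose $\cB$ reads $w$ from an initial state $c$ to a final state $c'$. Applying \cref{lem:edge} along the run gives $w\,R(c')\subseteq R(c)\cd$. We have $\eps\in R(c')$ and $R(c)\subseteq L(S)\cd$, so $w\in L(\cG)\cd$. Together with \cref{lem:complete}, this shows that $\cB$ approximates $L(\cG)$.

The states of $\cB$ are non-empty sequences of at most $H+1$ items, so there are fewer than $(m+1)^{H+1}$ of them. Its edges can be listed in time polynomial in this bound. \Cref{prop:regular} completes the proof.
\end{proof}

\section{A Lower Bound}\label{sec:lower}

We now show that \cref{thm:cfl} is optimal up to the constant in the top exponent.

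\begin{theorem}\label{thm:lower}
For every $n\ge1$, there is a grammar of size $O(n)$ whose language $L_n$ has the following property: every NFA for $L_n\pd$ or for $L_n\bd$ has at least $2^{2^n}$ states.
\end{theorem}
\begin{proof}
Take letters $a,b,\#$ of priority $0$ and, for $i\in[1,n]$, letters $e_i$ of priority $2i-1$ and $s_i$ of priority $2i$. Let $U_0=W_0=\{a,b\}$ and
\[ U_i=e_i\,U_{i-1}\,s_i\,U_{i-1}\,e_i,\qquad W_i=e_i\,W_{i-1}\,(s_i\,W_{i-1})^*\,e_i . \]
Then $U_n\subseteq W_n$ and $|U_n|=2^{2^n}$. Let $L_n=\{w\#w\rev\mid w\in W_n\}$, where $w\rev$ is the reversal of $w$. This language is generated from $A_n$ by the following productions, for $i\in[1,n]$:
\[ A_i\to e_iA_{i-1}e_i,\quad A_0\to aC_0a\mid bC_0b,\quad C_{i-1}\to s_iA_{i-1}s_i\mid e_iC_ie_i,\quad C_n\to\#. \]

Say that a word $c_1\cdots c_k$ \emph{embeds tamely} in $v$ if $v=v_0c_1v_1\cdots c_kv_k$ with $\pr{v_j}\le\pr{c_jc_{j+1}}$ for $0<j<k$. This relation is invariant under reversing both words. By \cref{lem:shape}, it contains both $\po$ and $\bo$.

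We claim that at most one $u\in U_i$ embeds tamely in a given $w\in W_i$. This is clear for $i=0$. For $i\ge1$, write $u=e_iu's_iu''e_i$ and $w=e_iw_1s_i\cdots s_iw_ke_i$, with $u',u''\in U_{i-1}$ and $w_j\in W_{i-1}$. The two letters $e_i$ of $u$ must be matched with the two letters $e_i$ of $w$. All letters of $e_iu'$ and of $u''e_i$ have lower priority than $s_i$, so no $s_i$ is skipped within these factors. Hence $u'$ embeds tamely in $w_1$, and $u''$ in $w_k$. By induction, $w$ determines $u'$ and $u''$.

Now take an NFA for either closure. For each $u\in U_n$, fix an accepting run on $u\#u\rev$, and let $q_u$ be its state after reading $u\#$. If $q_u=q_v$, then the NFA accepts $u\#v\rev$, so this word embeds tamely in some $w\#w\rev\in L_n$. Then both $u$ and $v$ embed tamely in $w$, and thus $u=v$. So the states $q_u$ are pairwise distinct.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

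Priority and block downward closures can both be read off from any NFA that lies between a language and its closure under contractions. For one-counter automata, modular counting yields such an NFA. For grammars, a parser that shortens its stack does, and the doubly exponential size is optimal.

With a fixed number of priorities, our automaton has $2^{O(m^{d+2}\log m)}$ states. We leave open whether the degree of the polynomial in this exponent has to grow with $d$.

\end{document}
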